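\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Hh}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\resit}{resit}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}

\title{Global Rigidity of the Generic Unfolding of a Weak Focus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
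In this paper we prove that almost every one-parameter family of real polynomial planar vector fields is determined, among the families of the same degrees, by the $C^1$ orbital class of the germ of any one of its Hopf bifurcations. The only ambiguities are an affine map of the plane, a M\"obius change of the parameter and a rescaling of time. The proof carries the real equivalence to resonant complex values of the parameter, where Hilbert's irreducibility theorem spreads it to all the singular points. Moreover, we exhibit explicit families of diffeomorphisms, the logistic family among them, which are not the half-return map of the Hopf bifurcation of any algebraic family of vector fields.
\end{abstract}

\maketitle

\section{Introduction.}

A real polynomial family of bidegree $(m,n)$ is a family $X=(X_\eta)$ of planar systems
\begin{equation}\label{fam}
\dot x=f(\eta,x,y),\qquad \dot y=g(\eta,x,y),
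\end{equation}
where the real polynomials $f,g$ have degree at most $m$ in the parameter $\eta$ and at most $n$ in $(x,y)$. We call it ``very general'' if all its coefficients are algebraically independent over $\QQ$. Such families form a residual set of full measure. More generally, a family of polynomial vector fields is ``algebraic'' if its coefficients are regular functions on a smooth real algebraic curve.

By a Hopf bifurcation we mean the germ of a family at a weak focus of order one whose eigenvalues cross the imaginary axis transversally. Up to a positive factor the eigenvalues are then $\ep\pm i$, and $\ep$ is a local parameter, called canonical. The Poincar\'e map $\Pp_\ep$ on a line through the singular point has multiplier $e^{2\pi\ep}$. It is the second iterate of the half-return map, and it extends holomorphically to complex values of the variable and of $\ep$.

\medskip
\noindent\emph{Notation.} The singular point with canonical parameter $\ep$, regarded as a point of the total space of the family, is noted $t(\ep)$. In an algebraic family these points lie on an irreducible complex algebraic curve $T$, the \emph{curve of singular points}. Objects attached to a second family $\wh X$ carry a hat.

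\medskip
\noindent\emph{The equivalence problem.} Up to time reversal, all Hopf bifurcations are topologically equivalent. Arriagada-Silva \cite{A} showed that their analytic orbital classification is the conjugacy problem for the families $\Pp_\ep$. The latter has a functional modulus (cf.\ \cite{AR,MRR,CR,Ri}), which is defined by transcendental constructions. It is natural to ask how much of a polynomial family is recorded by this local modulus, and which moduli occur in polynomial families.

For iterated maps there are results of this kind: a unicritical polynomial is determined by its parabolic germ \cite{IM}. For vector fields, the rigidity theorems known to us start from global data, such as a topological equivalence on the whole complex projective plane (cf.\ \cite{IMo}). We start from a real germ.

\begin{definition}\label{defeq}
Two Hopf bifurcations are ``$C^1$-equivalent'' if there is a germ of homeomorphism $(\eta,z)\mapsto(\theta(\eta),h_\eta(z))$ between them such that each $h_\eta$ is a $C^1$ diffeomorphism sending orbits to orbits.
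\end{definition}

\noindent A real analytic orbital equivalence is a particular case. Since the parameter may be changed, the linear parts give no invariant of this relation.

\begin{theorem}\label{main}
Let $m\ge1$ and $n\ge2$. Let $X,\wh X$ be real polynomial families of bidegree $(m,n)$, with $X$ very general and $\wh X$ arbitrary. A Hopf bifurcation of $X$ is $C^1$-equivalent to a Hopf bifurcation of $\wh X$ if and only if there are a real affine map $A$, a real M\"obius map $\sigma(\eta)=(a\eta+b)/(c\eta+d)$ and a constant $k\neq0$ such that
\[
(c\eta+d)^m\,\wh X_{\sigma(\eta)}=k\,A_*X_\eta
\]
and $(\sigma,A)$ sends the first weak focus to the second.
\end{theorem}

Thus an arbitrarily small neighborhood of the bifurcation determines the phase portrait on the whole plane, for all values of the parameter. The main step holds with no restriction on the degrees of the second family.

\begin{theorem}\label{curve}
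Let $X$ be as in Theorem \ref{main}, and let $\wh X$ be any algebraic family. Suppose that two Hopf bifurcations of $X$ and $\wh X$ are $C^1$-equivalent, and orient time so that both weak foci are repelling. Then $\wh t(\ep)\mapsto t(\ep)$ is the germ of a rational map $\varpi:\wh T\to T$.
\end{theorem}

\begin{corollary}\label{cor}
Distinct Hopf bifurcations of a very general family are not $C^1$-equivalent. None of them is $C^1$-equivalent to a Hopf bifurcation of a polynomial family, of any bidegree, in which the bifurcating singular point stays at the origin.
\end{corollary}

In particular there is no normal form that is polynomial in the variables and in the canonical parameter, even of class $C^1$. The argument needs both the parameter and the motion of the singular point. It does not decide whether a single weak focus determines a polynomial vector field, nor whether ``very general'' can be replaced by an open condition.

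\medskip
\noindent\emph{The realization problem.} By \cite[Theorem 3.3]{A}, the second iterate of an admissible family of diffeomorphisms is the Poincar\'e map of an analytic Hopf bifurcation. Algebraic realization is a different matter. Most saddle-nodes and resonant saddles have no polynomial model, but the proofs produce no example \cite{GT,Te}. Explicit degenerate examples are given in \cite{CS}. In Section \ref{secreal} we obtain an explicit obstruction for unfoldings. It applies to every period doubling given by a rational function with nonzero iterative residue, and it excludes all algebraic families of vector fields, with no genericity assumption.

\section{Proof of Theorems \ref{main} and \ref{curve}.}

The proof has four steps. We first show that the Poincar\'e maps are analytically conjugate on an interval of imaginary values of $\ep$. For a dense set of these values the singular point is a resonant saddle, whose formal invariant is an algebraic quantity. Galois conjugation then transports the equality of these invariants along $T$. Finally, the family is recovered from $T$.

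\subsection{From real to imaginary values of the parameter.}

Reversing time if necessary, we suppose that each weak focus is repelling. In a suitable real analytic coordinate the Poincar\'e map has the prepared form (cf.\ \cite[Section 3]{A})
\begin{equation}\label{prep}
\Pp_\ep(x)=x+2\pi x(\ep+x^2)\bigl(1+O(\ep)+O(x)\bigr),\qquad \Pp_\ep'(0)=e^{2\pi\ep}.
\end{equation}
Indeed, if $\Pp_\ep=\Qq_\ep^{\circ2}$, the two nonzero fixed points are opposite in the coordinate $x-\Qq_\ep(x)$, and a scaling puts them at $\pm\sqrt{-\ep}$.

Suppose that two bifurcations are $C^1$-equivalent, and take $\ep<0$. The map $h_\eta$ sends the closed disk bounded by the limit cycle onto the corresponding disk. It respects the direction of time there, since orbits go from the cycle to the focus. For $x\in(0,\sqrt{-\ep}\,]$, choose a continuous determination of the polar angle of $h_\eta(x)$, and follow the orbit of $h_\eta(x)$ until this angle vanishes. This defines a $C^1$ conjugacy $\varphi$ between the Poincar\'e maps. As $x\to0$ the angle has a limit, and the equation of the orbits in polar coordinates is analytic up to radius zero. Hence $\varphi(x)/x$ has a positive limit. It follows that the multipliers at $0$ agree, so the two canonical parameters coincide. We are in the situation of the next statement.

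\begin{proposition}\label{imag}
Let $\Pp_\ep,\wh\Pp_\ep$ be real analytic families of the form \eqref{prep}. Suppose that for every small $\ep<0$ they are conjugate on $[0,\sqrt{-\ep}\,]$ by a homeomorphism with finite nonzero derivatives at both endpoints. Then there are open intervals $J\subset(0,1)$, arbitrarily close to $0$, such that the germs of $\Pp_\ep$ and $\wh\Pp_\ep$ at $x=0$ are holomorphically conjugate for all $\ep\in\pm iJ$.
\end{proposition}

We use the renormalized return maps of \cite{Sh,MRR}. The comparison of the linearizing charts at the two fixed points is Glutsyuk's modulus \cite{Gl}, and its link with those return maps is exploited in \cite{CR}.

\begin{proof}
\emph{The renormalized map.} Let $V=\{0<|\ep|<\delta,\ \pi/3<\arg\ep<7\pi/6\}$, with $\delta$ small. The function
\[
\chi_\ep(w)=\sqrt{-\ep}\;e^{2\pi\ep w}\,(1+e^{4\pi\ep w})^{-1/2}
\]
solves $dx/dw=2\pi x(\ep+x^2)$. By \eqref{prep}, $\Pp_\ep(x)$ is obtained by following this equation during a time $\tau(x,\ep)$, where $\tau$ is holomorphic and $\tau(0,\ep)=1$. So $\Pp_\ep$ lifts to
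\[
F_\ep(w)=w+\tau(\chi_\ep(w),\ep).
\]
Let $B$ be the strip of points at distance less than $10$ from the line $e^{i\pi/4}\RR$, and let $S=\{|\arg w-\pi/4|<\pi/16\}$. For $\ep\in V$, the function $\chi_\ep$ is holomorphic and $O(|\ep|^{1/2})$ on the $1$-neighborhood of $B\cup S$. It tends exponentially to $0$ at infinity in $S$. Thus $F_\ep-w-1$ and $F_\ep'-1$ are uniformly small on $B\cup S$.

Under these conditions there is a Fatou coordinate (cf.\ \cite{Sh,MRR}). This is a univalent map $\Phi_\ep:B\to\CC$, holomorphic in $\ep$, which satisfies $\Phi_\ep\circ F_\ep=\Phi_\ep+1$ and induces an isomorphism $B/F_\ep\to\CC/\ZZ$. It is obtained by applying the Ahlfors--Bers theorem to the region between the central line and its image. The coordinate $W=e^{2\pi i\Phi_\ep}$ identifies $B/F_\ep$ with $\CC^*$, the upper end being $W=0$. The functional equation extends $\Phi_\ep$ univalently to a narrower sector around the same ray. By the Koebe distortion theorem, after narrowing again, $\Phi_\ep'\to1$ at infinity.

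Near infinity in $S$, the function $\chi_\ep$ is a univalent function of $e^{2\pi\ep w}$. Hence $F_\ep$ commutes with the translation by $i/\ep$, and the formula
\[
R_\ep\bigl(e^{2\pi i\Phi_\ep(w)}\bigr)=e^{2\pi i\Phi_\ep(w+i/\ep)}
\]
defines a germ $R_\ep(W)=e^{-2\pi/\ep}W+\sum_{j\ge1}r_j(\ep)W^{j+1}$. The coefficients $r_j$ are holomorphic on $V$.

Suppose that for some $\ep\in V$ the germs $R_\ep,\wh R_\ep$ are conjugate by a linear map $W\mapsto e^{2\pi ic}W$. Then $\psi=\wh\Phi_\ep^{-1}\circ(\Phi_\ep+c)$ is defined near infinity in a subsector, conjugates $F_\ep$ to $\wh F_\ep$, and satisfies $\psi'\to1$. The values of $\wh\Phi_\ep$ at $\psi(w+i/\ep)$ and at $\psi(w)+i/\ep$ differ by an integer which tends to $0$, so they are equal. Therefore $\psi$ descends to an injective holomorphic map on a punctured neighborhood of $x=0$, which tends to $0$ at the puncture. It conjugates $\Pp_\ep$ to $\wh\Pp_\ep$.

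\emph{Real values.} Let $\ep<0$. The real axis cuts the sphere of the coordinate $W$ into two disks. Forward orbits from the upper half of $B$ stay in $B\cup\{0\le\arg w\le\pi/4\}$, away from the singularities of $\chi_\ep$, and their images under $\chi_\ep$ converge to $0$. Let $\kappa$ be the Koenigs coordinate at $0$. Then
\[
\Lambda_0=(2\pi\ep)^{-1}\log(\kappa\circ\chi_\ep)
\]
extends by $\Lambda_0\circ F_\ep=\Lambda_0+1$ to the closed upper half of $B$; we take the branch that is real on the real axis. The function $e^{2\pi i\Lambda_0}$ is a holomorphic function $K(W)$ on the upper disk. It vanishes at $W=0$ and maps the boundary diffeomorphically onto the unit circle. So $K$ is an isomorphism onto the unit disk. Since $\Lambda_0(w+i/\ep)=\Lambda_0(w)+i/\ep$ near infinity,
\begin{equation}\label{lin}
K\circ R_\ep=e^{-2\pi/\ep}K.
\end{equation}
In the same way, backward orbits from the lower half of $B$ lead to the repelling point $\sqrt{-\ep}$. The logarithm of its Koenigs coordinate, divided by the logarithm of its multiplier, gives a function $\Lambda_1$ such that $e^{2\pi i\Lambda_1}$ maps the lower disk isomorphically onto the exterior of the unit disk. The sphere is thus obtained by welding two round disks along the circle map induced by $\Lambda_1\circ\Lambda_0^{-1}$.

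A conjugacy between linear contractions of a half-line is linear if it has a finite nonzero derivative at the fixed point. So the given conjugacy changes $\Lambda_0$ and $\Lambda_1$ only by real constants. The corresponding rotations of the two disks glue to a homeomorphism of spheres. It is holomorphic off an analytic circle and fixes $0$ and $\infty$, so it is a linear map $W\mapsto\gamma W$. By \eqref{lin} it conjugates $R_\ep$ to $\wh R_\ep$. That is,
\begin{equation}\label{coef}
r_j(\ep)=\gamma^j\,\wh r_j(\ep),\qquad j\ge1,
\end{equation}
for each $\ep\in(-\delta,0)$ and some $\gamma\ne0$ depending on $\ep$.

\emph{Continuation.} By \eqref{coef}, $r_j\equiv0$ if and only if $\wh r_j\equiv0$. If all of them vanish, then $R_\ep=\wh R_\ep$ on $V$. Otherwise write the greatest common divisor of the indices with $r_j\not\equiv0$ as a finite sum $d=\sum n_jj$, and put $\Gamma=\prod(r_j/\wh r_j)^{n_j}$. This is a nonzero meromorphic function on $V$. For those indices, the identity $r_j=\Gamma^{j/d}\,\wh r_j$ holds on $(-\delta,0)$, hence on $V$. So $R_\ep$ and $\wh R_\ep$ are linearly conjugate off the zeros and poles of $\Gamma$. Choose $J$ so that $iJ\subset V$ avoids this discrete set. The assertion for $-iJ$ follows by complex conjugation.
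\end{proof}

\subsection{The formal invariant at a resonance.}

Let $0<p<q$ be coprime integers. A singular point whose eigenvalues are proportional to $(q,-p)$ is formally orbitally equivalent to
\begin{equation}\label{PD}
\dot x=x\bigl(q+\phi(u)\bigr),\quad \dot y=-py,\qquad u=x^py^q,\quad \phi(u)=au+bu^2+\cdots.
\end{equation}
It has \emph{order one} if $a\ne0$. In that case
\[
\nu=b/a^2
\]
is its formal orbital invariant (cf.\ \cite{MR}). The Poincar\'e--Dulac algorithm shows that $\nu$ is a rational function of a finite jet of the vector field, and that it commutes with all field automorphisms of $\CC$.

If a germ $h$ has a fixed point of multiplicity $k\geq2$ at $0$, its index and its iterative residue are
\[
\ind(h)=\Res_0\frac{dx}{x-h(x)},\qquad \resit(h)=\frac k2-\ind(h).
\]
Both are conjugacy invariants, and $\resit(h^{\circ j})=\resit(h)/j$. If $h$ is the time-one map of $v(x)\,\partial/\partial x$, then $\resit(h)=\Res_0\,dx/v$.

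\begin{lemma}\label{nu}
In a Hopf bifurcation, let $\ep=\pm i(q-p)/(q+p)$ be small, and put $h=\Pp_\ep^{\circ(p+q)}$. The saddle $t(\ep)$ has order one if and only if $h$ has multiplicity $p+q+1$ at $0$. In that case
\[
\resit(h)=\pm\frac{1-(p+q)\nu}{4\pi ip},
\]
with a sign that depends only on $\ep$.
\end{lemma}

\begin{proof}
The eigenvalues are $\pm\frac{2i}{p+q}(q,-p)$. The statement depends on a finite jet, so we may assume that the foliation is \eqref{PD} with $\phi$ polynomial. The section is then a smooth curve $\Sigma$ transverse to both axes. Join a point $s\in\Sigma$ to $h(s)$ by the path in the leaf that defines $h$, and return by a short path in $\Sigma$. The winding numbers of $x$ and $y$ along this loop are $\pm(2q,-2p)$.

On the leaves $du/u=-\phi(u)\,dy/y$, so $u$ changes by $\pm4\pi ip\,au^2+o(u^2)$. Since $u$ vanishes to order $p+q$ on $\Sigma$, the first assertion follows.

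If $a\neq0$, the foliation is defined by the closed form
\[
\Omega=\frac{du}{u\,\phi(u)}+\frac{dy}y,
\]
whose residues on $x=0$ and $y=0$ are $-p\nu$ and $1-q\nu$. Its integral over the loop is $\mp4\pi ip$. Hence $\int_s^{h(s)}\Omega|_\Sigma=\pm4\pi ip$, and $h$ is the time-$(\pm4\pi ip)$ map of the vector field dual to $\Omega|_\Sigma$. The residue of $\Omega|_\Sigma$ is $1-(p+q)\nu$.
\end{proof}

\begin{lemma}\label{sep}
Let $X$ be very general, with $m\ge1$ and $n\ge2$, and fix $p,q$. All the singular points $(\eta,z)\in\CC\times\CC^2$ with eigenvalue ratio $-p/q$ have order one, and $\nu$ takes pairwise distinct values at them.
\end{lemma}

\begin{proof}
Let $N$ be the dimension of the space of vector fields of degree at most $n$. Let $\Hh$ be the set of pairs $(Z,z)$ formed by such a field and a singular point with ratio $-p/q$. The condition on the linear part is an irreducible quadric, so $\Hh$ is irreducible of dimension $N-1$.

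We first show that $\nu$ is defined and nonconstant on a dense open subset of $\Hh$. Consider the quadratic systems
\[
\dot x=x\bigl(q(1+y)+\delta x\bigr),\qquad \dot y=-py(1+x).
\]
Put $\tilde x=xe^x$ and $\tilde y=ye^y$, and divide by $(1+x)(1+y)$. The system becomes
\[
\dot{\tilde x}=\tilde x\Bigl(q+\delta\frac{x}{1+y}\Bigr),\qquad\dot{\tilde y}=-p\tilde y.
\]
By Lagrange inversion,
\[
\frac{x}{1+y}=\sum_{k\ge1,\ l\ge0}c_{k,l}\,\tilde x^k\tilde y^l,\qquad c_{k,l}=\frac{(-k)^{k-1}}{k!}\,\frac{(-l)^l}{l!}\ne0.
\]
To first order in $\delta$, normalization just deletes the nonresonant monomials. So $a=c_{p,q}\delta+O(\delta^2)$ and $b=c_{2p,2q}\delta+O(\delta^2)$, and $\nu$ has a pole at $\delta=0$.

The space of families has dimension $(m+1)N$, and the members of a family at two distinct parameter values can be prescribed freely. We count dimensions in three situations.

(i) Families with one marked point of ratio $-p/q$ form an irreducible variety of dimension $1+mN+(N-1)=(m+1)N$. The equation $a=0$ defines a proper subvariety.

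(ii) Families with two such points at distinct parameter values form an irreducible variety of dimension $2+(m-1)N+2(N-1)=(m+1)N$. Equality of the two values of $\nu$ defines a proper subvariety.

(iii) Suppose that the two points belong to the same member, and place them at $(0,0)$ and $(1,0)$. On the fields vanishing at both, the two conditions on the ratios are irreducible quadrics. They are distinct, as the field $xy\,\partial/\partial y$ shows. These marked families therefore have dimension at most $1+mN+(N+4-6)<(m+1)N$.

So the families for which the lemma fails lie in a proper subvariety defined over $\QQ$, and this subvariety does not contain $X$.
\end{proof}

\subsection{The curve of singular points.}

We use Hilbert's irreducibility theorem in the following form (cf.\ \cite[Chapter 9]{La}). Let $K\subset\CC$ be a finitely generated field. Consider finitely many irreducible curves defined over $K$, each with a nonconstant function defined over $K$. Then there is a set of rational numbers, dense in $\RR$, over each of which the fiber of each function is a single orbit of $\operatorname{Aut}(\CC/K)$.

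\begin{proof}[Proof of Theorem \ref{curve}]
Let $\beta=\tr^2/\det$ be the rational function on $T$ given by the linear part, and define $\wh\beta$ on $\wh T$ in the same way. Both equal $4\ep^2/(1+\ep^2)$ at the points with canonical parameter $\ep$. Hence the two arcs
\[
\ep\longmapsto\bigl(t(\ep),\wh t(\ep),\pm\ep/i\bigr)
\]
lie in the one-dimensional algebraic set of triples $(t,\wh t,\rho)$ such that
\begin{equation}\label{beta}
\beta(t)=\wh\beta(\wh t\,)=\frac{4\rho^2}{\rho^2-1}.
\end{equation}
Their Zariski closures $C_+,C_-$ are irreducible curves, exchanged by $\rho\mapsto-\rho$. They project onto dense subsets of the same irreducible curve $C\subset T\times\wh T$. With finitely many exceptions, every solution of \eqref{beta} with $(t,\wh t\,)\in C$ belongs to $C_+\cup C_-$.

Let $K$ be a finitely generated field over which the families and all these curves are defined. Let $J$ be given by Proposition \ref{imag}. There are infinitely many rational $\rho\in J$ over which the fibers of $C_+$ and of $C_-$ are single orbits of $\operatorname{Aut}(\CC/K)$. We discard finitely many of them, so as to avoid the exceptional points above and the points at infinity. Write $\rho=(q-p)/(q+p)$.

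The fiber of $C_\pm$ contains the point $(t(\pm i\rho),\wh t(\pm i\rho),\rho)$, at which the Poincar\'e maps are conjugate. By Lemmas \ref{sep} and \ref{nu}, both saddles have order one and their invariants $\nu$ are equal. This property is preserved by $\operatorname{Aut}(\CC/K)$. Consequently,
\begin{equation}\label{all}
\nu(t)=\wh\nu(\wh t\,)\quad\text{for all }(t,\wh t\,)\in C\text{ satisfying \eqref{beta}}.
\end{equation}
By Lemma \ref{sep}, the point $t$ in \eqref{all} is determined by $\wh t$. So infinitely many fibers of $C\to\wh T$ consist of one point. This projection is therefore birational, and $C$ is the graph of a rational map $\varpi$.
\end{proof}

\subsection{Recovering the family.}

We homogenize $f,g$ to forms of bidegree $(m,n)$ on $\PP^1\times\PP^2$, the line at infinity being $x_0=0$. By Bertini's theorem their common zeros form a smooth irreducible curve, which from now on we take as $T$. Let $L$ and $H$ be the classes of $\Oo(1,0)$ and $\Oo(0,1)$ on $T$. They have degrees $n^2$ and $2mn$. By adjunction,
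\begin{equation}\label{genus}
\begin{gathered}
K_T=(2m-2)L+(2n-3)H,\\
\deg K_T=G(m,n):=(2m-2)n^2+2mn(2n-3)>0.
\end{gathered}
\end{equation}
The Koszul resolution of the ideal of $T$ and the K\"unneth formula give two facts on forms of bidegree $(a,b)$:
\begin{itemize}
\item[(K1)] if $b<2n$, a form vanishing on $T$ belongs to the ideal $(f,g)$;
\item[(K2)] if $b<n$ and $a<2m$, restriction is an isomorphism from the space of forms onto $H^0(T,aL+bH)$.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\wh X=X$, then \eqref{all} and Lemma \ref{sep} show that $\varpi$ has infinitely many fixed points. So it is the identity, and the two weak foci coincide. In the second assertion $\wh T$ is a line, which cannot dominate $T$ by \eqref{genus}.
\end{proof}

We now assume that $\wh X$ has bidegree $(m,n)$, and that the bifurcations are $C^1$-equivalent.

\begin{lemma}\label{iso}
The forms $\wh f,\wh g$ of bidegree $(m,n)$ cut out $\wh T$ as a smooth complete intersection, and $\varpi$ is an isomorphism.
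\end{lemma}

\begin{proof}
Divide the polynomials $\wh f,\wh g$ by their greatest common divisor, which does not vanish at the weak focus. Homogenize the quotients in their least common bidegree $(m',n')$. The Hopf bifurcation persists, so $1\le m'\le m$ and $2\le n'\le n$. We obtain a complete intersection curve $Z$, which is connected, contains $\wh T$, and is smooth at $\wh t(0)$. Its dualizing sheaf $\omega_Z=\Oo(2m'-2,2n'-3)|_Z$ has nonnegative degree on every component.

Let $T^*$ be the normalization of $\wh T$. The canonical sheaf of $T^*$ injects into the pullback of $\omega_Z$, with equality only if $Z$ is smooth at every point of $\wh T$. Together with the Riemann--Hurwitz formula, this gives
\[
(\deg\varpi)\,G(m,n)\le\deg K_{T^*}\le\deg\omega_Z|_{\wh T}\le G(m',n')\le G(m,n).
\]
All these inequalities are equalities. Since $G$ is strictly increasing in each variable, $(m',n')=(m,n)$. Moreover $\deg\varpi=1$, and $Z$ is smooth along $\wh T$. By connectedness $Z=\wh T$.
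\end{proof}

We identify $\wh T$ with $T$ by $\varpi$, so that $\wh\beta=\beta$. Facts (K1) and (K2) now hold for both embeddings.

\begin{lemma}\label{emb}
The two embeddings of $T$ in $\PP^1\times\PP^2$ differ by a unique element of $PGL_2\times PGL_3$.
\end{lemma}

\begin{proof}
The trace $f_x+g_y$ is a section of $D=mL+(n-1)H$, and the determinant is a section of $2D$. They have no common zero on $T$. Indeed, such a zero imposes four independent conditions on $X$ at a given point of $\PP^1\times\CC^2$, and three at a given point of the surface $x_0=0$. So $\beta$ has degree $2\deg D$.

Since $\deg\wh D=\deg D$, the trace and the determinant of $\wh X$ have no common zero either. Comparing zeros and poles of $\beta=\wh\beta$, we obtain equalities of divisors
\begin{equation}\label{div}
(\tr)=(\wh\tr),\qquad(\det)=(\wh\det).
\end{equation}
Thus $D=\wh D$. The class $E=2D-K_T=2L+H$ also equals $\wh E$.

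By (K2), the two projections of $T$ are given by the complete systems $|L|$ and $|H|$. It suffices to prove $L=\wh L$ and $H=\wh H$, and since $E=\wh E$ the first equality implies the second. There are four cases.

\emph{Case $m=1$.} Both projections to $\PP^2$ embed $T$ as a smooth curve of degree $2n\ge4$. Such a curve has only one plane model of that degree up to projective equivalence (cf.\ \cite[p.~56]{ACGH}). So $H=\wh H$, and $D=\wh D$ gives $L=\wh L$.

\emph{Case $m\ge2$, $n\ge3$.} By (K2), the system $|E|$ embeds $T$ in $\PP^8$, inside the image $\Theta$ of $\PP^1\times\PP^2$ under $\Oo(2,1)$. The variety $\Theta$ is cut out by quadrics. By (K1), every quadric containing $T$ contains $\Theta$. Hence $\Theta$ is the intersection of the quadrics through $T$, and $\Theta=\wh\Theta$. Every automorphism of $\PP^1\times\PP^2$ is a product, which proves the claim.

\emph{Case $m\ge3$, $n=2$.} Here $D-E=(m-2)L$. By (K2), this system maps $T$ to a rational normal curve through the projection to $\PP^1$. So it determines that projection.

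\emph{Case $m=n=2$.} The genus is $9$, and $L,\wh L$ are pencils of degree $4$. If they differ, the map $T\to\PP^1\times\PP^1$ that they define has degree $2$ or $1$ onto its image. In degree $2$ the image has bidegree $(2,2)$ and genus at most $1$. Then $h^0(2L)\ge4$, contrary to (K2). In degree $1$ the image has bidegree $(4,4)$ and arithmetic genus $9$, so it is smooth and $K_T=2L+2\wh L$. Then $H=2\wh L$, and the projection of $T$ to $\PP^2$ lies on a conic, contrary to (K1).
\end{proof}

\noindent\emph{End of the proof of Theorem \ref{main}.} The condition is clearly sufficient. For its necessity, let $(\sigma,A)$ be given by Lemma \ref{emb}. The map $\varpi$ sends a real arc to a real arc, so it commutes with complex conjugation. By uniqueness, $\sigma$ and $A$ are real. By (K1), the pullback of $(\wh f,\wh g)$ is $M\cdot(f,g)$, for an invertible constant matrix $M$.

Euler's identity shows that on $T$ the gradients of $f$ and $g$, in the homogeneous coordinates of $\PP^2$, satisfy
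\[
\nabla f\times\nabla g=\Delta\cdot(x_0,x_1,x_2),\qquad \det=\Delta\,x_0,
\]
for a nonzero section $\Delta$. A projective change of coordinates, or the action of $M$, multiplies $\Delta$ by a constant. By \eqref{div}, the two lines at infinity therefore cut the same divisor on $T$. So $A$ is affine.

After transporting $\wh X$ by $(\sigma,A)$ we have $\wh X=M'X$, with $M'$ constant. By \eqref{div} again, there is a constant $k\ne0$ such that $\tr\bigl((M'-kI)\,DX\bigr)$ vanishes on $T$, where $DX$ is the Jacobian matrix. This form has bidegree $(m,n-1)$, so it is zero by (K1). The forms $f_x,f_y,g_x,g_y$ are linearly independent, because $X$ is very general and they are independent for $f=x^2+y^2$, $g=\eta(x^2+y^2)$. Hence $M'=kI$. \qed

\section{Realization of a rational family.}\label{secreal}

Lemma \ref{nu} imposes an arithmetic constraint on every algebraic family: the iterative residues at its resonances have bounded degree over one finitely generated field. We compare this with families of maps given by a formula.

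\begin{definition}
A ``rational period doubling'' is a real rational function $\Qq_\mu(x)=\mu x+O(x^2)$ of $(x,\mu)$, regular at $(0,-1)$, such that $\Qq_{-1}^{\circ2}(x)=x+cx^3+\cdots$ with $c\ne0$. Its canonical parameter is defined by $\mu=-e^{\pi\ep}$.
\end{definition}

After preparation such a family is admissible in the sense of \cite{A}, so $\Qq_\mu^{\circ2}$ is the Poincar\'e map of an analytic Hopf bifurcation. We say that $\Qq_\mu^{\circ2}$ and $\Pp_\ep$ are $C^1$-conjugate if, for each small $\ep$ on the side where the nonzero fixed points are real, they are $C^1$-conjugate on the closed intervals joining $0$ to such a point.

\begin{theorem}\label{nonreal}
Let $\Qq_\mu$ be a rational period doubling with $\resit(\Qq_{-1}^{\circ2})\ne0$. Then $\Qq_\mu^{\circ2}$ is not $C^1$-conjugate to the Poincar\'e map of a Hopf bifurcation of any algebraic family of planar vector fields.
\end{theorem}

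For the logistic family $\Qq_\mu(x)=\mu x+x^2$ we have $\Qq_{-1}^{\circ2}(x)=x-2x^3+x^4$. The index is $1/8$ and the iterative residue is $11/8$, so the theorem applies.

\section{Proof of Theorem \ref{nonreal}.}

We show that the indices at the resonances of $\Qq_\mu$ have unbounded degree, by computing their $\ell$-adic valuation. The role of the iterative residue in such computations is known from ultrametric dynamics (cf.\ \cite{LRL}); the argument below is direct.

\subsection{A valuation of the index.}

\begin{lemma}\label{val}
Let $K\subset\CC$ be a finitely generated field containing the coefficients of $\Qq$. There are infinitely many primes $\ell$ with the following property. For every primitive $\ell$-th root of unity $\zeta$, the germ $\Qq_{-\zeta}^{\circ2\ell}$ has multiplicity $2\ell+1$ at $0$, and its index $\iota$ satisfies $[K(\iota):K]\ge(\ell-1)/2$.
\end{lemma}

\begin{proof}
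By a theorem of Cassels \cite{Ca}, for infinitely many primes $\ell$ the field $K$ embeds in $\QQ_\ell$ in such a way that a prescribed finite set of nonzero elements become units. Take $\ell>3$ and such an embedding, for which $\Qq\in\ZZ_\ell[[x,\mu+1]]$ and both $c$ and $\resit(\Qq_{-1}^{\circ2})$ are units. Extend it to $K(\zeta)\to\QQ_\ell(\zeta)$. Let $\Oo=\ZZ_\ell[\zeta]$, with the valuation $v$ normalized by $v(1-\zeta)=1$, so that $v(\ell)=\ell-1$. Congruences are taken modulo $1-\zeta$.

We need a consequence of Weierstrass preparation and division. If $U\in\Oo[[x]]$ has nonzero reduction $\overline U$, then the sum of the residues of $dx/U$ in the open unit disk belongs to $\Oo$, and it reduces to $\Res_0\,dx/\overline U$.

Put $P=\Qq_{-\zeta}^{\circ2}$ and $\omega=P'(0)=\zeta^2$. Since $P\equiv\Qq_{-1}^{\circ2}$, we have
\[
P(x)-x=x\,(x^2+a_1x+a_0)\cdot\text{unit},\qquad v(a_0)=1,\quad v(a_1)\ge1.
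\]
The roots $x_\pm$ of the quadratic factor satisfy $v(x_\pm)=v(x_+-x_-)=1/2$. The map $\Qq_{-\zeta}$ has no nonzero fixed point in the disk, because $1+\zeta$ is a unit. So it exchanges $x_+$ and $x_-$, and they have the same multiplier $\lambda$ under $P$. The residue formula gives
\[
\frac1{1-\omega}+\frac2{1-\lambda}\equiv\ind(\Qq_{-1}^{\circ2}).
\]
In particular $v(1-\lambda)=1$. On the other hand,
\[
\frac1{1-\omega}+\frac2{1-\omega^{-2}}=\frac{1+2\omega}{1+\omega}\equiv\frac32.
\]
Subtracting, we find that
\[
\frac{2(\lambda-\omega^{-2})}{(1-\lambda)(1-\omega^{-2})}\equiv-\resit(\Qq_{-1}^{\circ2})
\]
is a unit. Hence $v(\lambda\omega^2-1)=2$. Since $\lambda^\ell=(\lambda\omega^2)^\ell$, the binomial formula gives
\begin{equation}\label{vl}
v(\lambda^\ell-1)=\min\{(\ell-1)+2,\ 2\ell\}=\ell+1.
\end{equation}

The multiplier $-\zeta$ has order $2\ell$, so $x^{2\ell+1}$ divides $P^{\circ\ell}(x)-x$. We can write
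\[
P^{\circ\ell}(x)-x=x^{2\ell+1}(x-x_+)(x-x_-)\,U(x),\qquad U\in\Oo[[x]].
\]
Differentiating at $x_+$ gives $v(\lambda^\ell-1)=\ell+1+v(U(x_+))$. By \eqref{vl}, $U$ is a unit. So the multiplicity at $0$ is $2\ell+1$, and $0,x_+,x_-$ are the only fixed points of $P^{\circ\ell}$ in the disk.

The residue formula now gives $\iota+2/(1-\lambda^\ell)\in\Oo$, whence $v(\iota)=-(\ell+1)$. As $\gcd(\ell+1,\ell-1)=2$, the ramification index of $\QQ_\ell(\iota)$ over $\QQ_\ell$ is at least $(\ell-1)/2$. Finally, $[K(\iota):K]\ge[\QQ_\ell(\iota):\QQ_\ell]$.
\end{proof}

\subsection{Comparison with an algebraic family.}

Suppose that $\Qq_\mu^{\circ2}$ is $C^1$-conjugate to the Poincar\'e map $\Pp_\ep$ of an algebraic family. Apply Proposition \ref{imag} to the two families, or to their inverses with parameter $-\ep$ if $c<0$. We obtain an interval $J$ such that the germs are holomorphically conjugate for $\ep\in iJ$.

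Let $K$ be a finitely generated field which contains $\pi i$, and over which $\Qq$, the algebraic family and its curve $T$ are defined. Let $\ell$ be a large prime given by Lemma \ref{val}. Choose an integer $k$ with $2k/\ell\in J$, and put
\[
\ep=2ik/\ell,\qquad p=\ell-2k,\qquad q=\ell+2k,\qquad\zeta=e^{2\pi ik/\ell}.
\]
Then $p$ and $q$ are coprime, $\ep=i(q-p)/(q+p)$, and $\mu=-\zeta$. By Lemmas \ref{val} and \ref{nu}, the saddle $t(\ep)$ has order one, and
\[
\frac12\Bigl(\frac{2\ell+1}2-\iota\Bigr)=\resit\bigl(\Pp_\ep^{\circ2\ell}\bigr)=\pm\frac{1-2\ell\nu}{4\pi ip}.
\]
So $\iota\in K(\nu)\subset K(t(\ep))$. The function $\beta$ takes a rational value at $t(\ep)$, so this point has degree at most $\deg\beta$ over $K$. Hence $(\ell-1)/2\le\deg\beta$, which is false for large $\ell$. \qed

\end{document}
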